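# The Book Thickness of Outer $k$-Planar Graphs is $k^{1/2+o(1)}$, but not $O(\sqrt k)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph is $k$-planar if it has a drawing with at most $k$ crossings per edge, and outer $k$-planar if it has such a straight-line drawing with its vertices in convex position. We prove that the largest book thickness of an outer $k$-planar graph is $k^{1/2+o(1)}$, and that it exceeds $\sqrt k$ by more than any power of $\log k$. In particular, Malitz's square-root bounds for the number of edges and for the genus have no analogue for $k$-planar graphs. The best earlier bounds we know for outer $k$-planar graphs are $\Omega(\sqrt k)$ and $O(k)$.

## 1 Introduction

A *book embedding* orders the vertices of a graph along a *spine* and partitions its edges into *pages*, none of which contains two crossing edges. The *book thickness* is the least possible number of pages. It is $\lceil n/2\rceil$ for $K_n$ with $n\ge4$ [3], and at most four for planar graphs [15]. Malitz proved that it is $O(\sqrt m)$ for graphs with $m$ edges [11] and $O(\sqrt g)$ for graphs of genus $g\ge1$ [12]. Complete graphs show that both bounds are tight.

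Less is known when the parameter is the number $k$ of crossings per edge. For fixed $k$, Dujmović and Frati [7] embed $n$-vertex $k$-planar graphs in $O(\log n)$ pages. Constant bounds hold for map graphs with a bounded number of regions at each point [2, 4]. Brandenburg [4] leaves open the book thickness of $k$-planar graphs, and points out that it has not been determined even in the outer case.

For outer $k$-planar graphs, colouring the edges of the drawing greedily gives $k+1$ pages, while complete graphs give a lower bound of $\Omega(\sqrt k)$. To our knowledge, no better lower bound is known even for general $k$-planar graphs. Since these have $O(\sqrt k\,n)$ edges [13], Malitz's theorems suggest that $O(\sqrt k)$ pages should suffice.

We show that this guess has the right exponent for outer $k$-planar graphs, but is false. If $f(k)$ is their largest book thickness, then
$$\sqrt k\cdot 2^{\Omega\left((\log k)^{1/3}(\log\log k)^{2/3}\right)}\;\le\; f(k)\;\le\;\sqrt k\cdot 2^{O\left(\sqrt{\log k\,\log\log k}\right)}.$$
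The lower bound applies to $k$-planar graphs as well. The upper bound is proved only for the outer case.

Our upper bound combines a separator-based order, as in [7], with random permutations, as in [11]. The lower bound uses the fact that three linear orders cannot be pairwise opposite [1], which was applied to triangles in book embeddings in [8]. Its main obstacle is that cliques can be interleaved at different scales, a phenomenon known from common subsequences of words [5]. Lemma 7 adapts the multi-scale gain known from last passage percolation with heavy-tailed weights [10].

## 2 Definitions and Known Results

Logarithms are binary. For vertex sets on the spine, $A<B$ means that all of $A$ precedes all of $B$. Sets are *separated* if any two of them are comparable in this sense. The *density* of $A\subseteq X$ is $|A|/|X|$.

A *twist* is a set of pairwise crossing edges. A twist of size $t$ needs $t$ pages. We use two elementary facts.

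* If $A_1<\dots<A_m<B_1<\dots<B_m$, then twists between $A_i$ and $B_i$, for $i=1,\dots,m$, together form one twist.
* If the spine is cut into $q$ intervals, then one page joins at most $2q$ pairs of distinct intervals, by outerplanarity.

We also need two published results.

**Lemma 1** (Davies [6]). *If a vertex order has no twist of size greater than $t\ge2$, then it admits a book embedding with at most $14t\log t$ pages.*

**Lemma 2** (Firman et al. [9]). *For every outer $k$-planar drawing on at least three vertices, the convex polygon on these vertices has a triangulation in which each diagonal is crossed by at most $k$ edges of the drawing.*

## 3 An upper bound on the book thickness of Outer $k$-Planar Graphs

Let $G$ be outer $k$-planar, with $k$ large, and fix a triangulation as in Lemma 2. We decompose it recursively, so that an edge between two regions matters for only a few levels. We then permute the parts on each level at random. Put
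$$b=\left\lceil 2^{\sqrt{\log k\log\log k}}\right\rceil,\qquad d=\lfloor\log_b 4k\rfloor,\qquad B=48b,\qquad Q=10\log^2k .$$

### 3.1 Decomposition into levels

A *region* $R$ is a set of triangles that forms a subtree of the dual tree. Its *border* consists of the diagonals between $R$ and the other triangles. Let $V(R)$ be the set of vertices all of whose triangles are in $R$.

An edge is *pending* at $R$ if it crosses a border diagonal and has an endpoint in $V(R)$, called its *inner* endpoint. The following are immediate.

* Any other edge leaving $V(R)$ ends at an endpoint of a border diagonal.
* A pending edge is also pending at every subregion $R'$ for which $V(R')$ contains its inner endpoint.
* If $R$ and $R'$ are disjoint regions, then every edge between $V(R)$ and $V(R')$ is pending at both.

We build a rooted tree whose nodes are regions and single vertices. Its root is the set of all triangles. The *age* of an edge pending at $R$ is the number of proper ancestors of $R$ at which it is pending.

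**Lemma 3.** *The tree can be chosen so that the following hold for every region $R$ in it.*

1. *$R$ has at most $B$ children, and their vertex sets partition $V(R)$.*
2. *$R$ has at most two border diagonals, and hence at most $2k$ pending edges.*
3. *Every edge pending at $R$ has age at most $d$.*

*Proof.* Give a pending edge of age $a$ the weight $b^a$. We maintain (2) and the invariant that the total weight at each region is at most $4k$, which implies (3).

Given $R$, put the weight of each pending edge on a triangle at its inner endpoint. In the tree $R$, choose at most $2b$ triangles whose removal leaves components of weight at most $2k/b$. Add the triangles of $R$ at its border, or an arbitrary triangle if $R$ is the root. Root the tree $R$ and close the chosen set under lowest common ancestors. The resulting set $Z$ has at most $4b+4$ triangles, and each component of $R-Z$ has at most two neighbours in $Z$.

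The children of $R$ are these components, together with the vertices of $V(R)$ that are corners of triangles in $Z$. There are at most $6|Z|\le B$ children, and (1) and (2) hold. At a child region, the edges already pending at $R$ have total weight at most $b\cdot2k/b=2k$. The other pending edges have age zero and total weight at most $2k$. ∎

### 3.2 The one-level case

**Lemma 4.** *Let $F$ be a linearly ordered set of at most $2k$ coloured elements, and order the colours uniformly at random. With probability at least $1-k^{-9}$, the following holds. Let $I_1<\dots<I_m$ be subintervals of an interval $I$ of $F$, let $c_1<\dots<c_m$ be colours, and let $n_i$ count the elements of colour $c_i$ in $I_i$. Then $\sum_i\sqrt{n_i}\le Q\sqrt{|I|}$.*

*Proof.* Fix $I$ and $j\ge0$ with $2^j\le|I|$. In each colour, mark every $2^j$-th element of $I$. This gives $N\le|I|/2^j$ marks. The probability that some $t$ marks have strictly increasing colours is at most $\binom Nt/t!\le(e^2N/t^2)^t$. For $N\ge1$ and $t=\lceil6\sqrt N\log k\rceil$, this is at most $k^{-12}$. So, with probability at least $1-k^{-9}$, there are no such $t$ marks for any $I$ and $j$.

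If $n_i\ge2^j$, then $I_i$ contains a mark of colour $c_i$. Hence the indices with $2^j\le n_i<2^{j+1}$ contribute at most $6\sqrt{2|I|}\log k$ to the sum. There are at most $\log k+2$ values of $j$. ∎

### 3.3 The multi-level case

Each set $V(R)$ will be an interval of the spine. Within it, the single-vertex children come first and the child regions second. We fix the orders of these two groups depth-first, from left to right.

When we reach a region $Y$, all vertices to the left of $V(Y)$ are in their final order. Let $P(Y)$ be the set of edges pending at $Y$ whose other endpoint is to the left of $V(Y)$. Order $P(Y)$ by these left endpoints, breaking ties arbitrarily. For a region $R$ equal to or below $Y$, let $P(Y,R)$ be the ordered subset of edges with inner endpoint in $V(R)$.

When we reach $R$, let $Y$ range over $R$ and its $d$ nearest ancestors. Colour each edge of $P(Y,R)$ by the child of $R$ that contains its inner endpoint. Split $P(Y,R)$ in two, according to whether this child is a vertex or a region. We order the two groups of children so that the conclusion of Lemma 4 holds for all these at most $2(d+1)$ sets. Random orders do so with positive probability.

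**Lemma 5.** *For every region $Y$, a twist of edges that leave $V(Y)$ to the left has size at most $M=4+(2Q)^{d+1}\sqrt{2k}$.*

*Proof.* The non-pending edges end in at most four vertices, so they contribute at most four edges to a twist.

Call a subsequence of $P(Y)$ a *chain* if its inner endpoints increase strictly along the spine. Every twist in $P(Y)$ is a chain. We claim that if $R$ lies $i\le d+1$ levels below $Y$, then a chain in an interval $I$ of $P(Y,R)$ has at most $(2Q)^{d+1-i}\sqrt{|I|}$ edges.

For $i=d+1$, the set $P(Y,R)$ is empty by Lemma 3(3). For $i\le d$, split the chain according to the children of $R$. Its parts lie in successive subintervals of $I$. Suppose that the subinterval for some child contains $n$ edges of that child's colour. The corresponding part has at most $\sqrt n$ edges if the child is a vertex, and at most $(2Q)^{d-i}\sqrt n$ edges if it is a region, by induction. Applying Lemma 4 to each of the two groups proves the claim. Taking $R=Y$ gives the lemma. ∎

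**Theorem 1.** *Every outer $k$-planar graph has book thickness at most $\sqrt k\cdot2^{O(\sqrt{\log k\log\log k})}$.*

*Proof.* Consider a twist. For each of its edges, take the lowest region whose vertex set contains both endpoints. Let $S$ be a deepest one of these regions. Since $V(S)$ is an interval, every edge of the twist has an endpoint in $V(S)$. There are three kinds of edges.

* *The left endpoint is outside $V(S)$.* There are at most $M$ such edges, by Lemma 5.
* *Both endpoints are in $V(S)$.* By the choice of $S$, they lie in different children of $S$. Each child contains at most $M$ of the right endpoints, so there are at most $BM$ such edges.
* *The right endpoint is outside $V(S)$.* Let $Y$ be the lowest region containing both endpoints. The left endpoint lies in a child region of $Y$. So does the right endpoint, because single vertices come first. The edge is therefore pending from that level down to $S$. By Lemma 3(3), $Y$ is at most $d+1$ levels above $S$. So there are at most $(d+1)B$ possible child regions for the right endpoint, and at most $(d+1)BM$ such edges.

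The twist thus has at most $(d+3)BM$ edges. Both $\log B$ and $d\log(2Q)$ are $O(\sqrt{\log k\log\log k})$, and Lemma 1 completes the proof. ∎

## 4 A lower bound on the book thickness of $k$-Planar Graphs

Our graph has a hierarchy of vertex sets, called *blocks*. One part of its edges forces every embedding with few pages to respect this hierarchy approximately. The remaining edges then form a twist that gains a factor over the square-root bound on every level.

Let $r$ be a sufficiently large integer, and put $K=r^2$ and $L=\log r$. Define
$$D=2^{\lceil L^{2/3}(\log L)^{1/3}\rceil},\quad b=D^{1600},\quad h=\Big\lfloor\frac{L}{24000\log D}\Big\rfloor,\quad g=(\log b)^{1/7},\quad \lambda=\frac{g^h}{100}.$$
Then $\log\lambda=\Theta(L^{1/3}(\log L)^{2/3})$ and $\log\lambda\le L\log L/(10^5\log D)$. Since $(\log D)^3\ge L^2\log L$, we obtain
$$b=r^{o(1)},\qquad b^{3h}\le K^{1/10},\qquad \max\{\lambda,\,10\cdot4^h,\,56L\}<D,\qquad(\lambda L^5)^{L/\log D}\le D. \tag{1}$$

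### 4.1 Two random constructions

**Lemma 6.** *Let $X,Y$ be disjoint sets with $r\le|X|,|Y|\le K^{0.6}$, and let $K^{0.9}\le\beta\le K$. There is a set of at most $2\beta$ edges between $X$ and $Y$ with the following property. If $A\subseteq X$ and $A'\subseteq Y$ have densities $\alpha,\alpha'\ge K^{-1/20}$, then in every vertex order the edges between $A$ and $A'$ contain a twist of size at least*
$$\tfrac1{20}\min\{|A|,\,|A'|,\,\sqrt{\beta\alpha\alpha'}\}.$$

*Proof.* Choose each edge independently with probability $\beta/(|X||Y|)$. With probability at least $1/2$, there are at most $2\beta$ edges.

Fix $A$, $A'$ and an order of their union. Let $\mu\ge K^{0.4}$ be the minimum above, and let $u=\lfloor\mu/4\rfloor$. The two sets have separated subsets of at least half their sizes. Cut each subset into $u$ consecutive parts, of size at least $|A|/\mu$ and $|A'|/\mu$, respectively.

Each of the $u^2$ pairs of parts is joined with probability at least $1-1/e$, independently. By Hoeffding's inequality, at least half of the pairs are joined, except with probability $e^{-u^2/30}$. In that case, one diagonal of the $u\times u$ array has at least $u/4\ge\mu/20$ joined pairs, and these give a twist. There are only $2^{O(K^{0.6}\log K)}$ choices of the sets and their order, so a union bound applies. ∎

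We call this edge set a *connector* with *budget* $\beta$. A connector from $X$ to itself is obtained by identifying two copies of $X$ and discarding loops and duplicate edges. It has the stated property for disjoint $A,A'\subseteq X$.

The next lemma provides the gain on one level.

**Lemma 7.** *There are weights $\omega:[b]^2\to\{0\}\cup[b^{-3},1]$, of total at most $1$, with the following property. Let $(x_i)$ and $(y_j)$ be two sequences, each consisting of $b/4$ distinct elements of $[b]$. Then there is a sequence of index pairs $(i,j)$, in which both indices grow by at least $b^{1/5}$ at each step, such that $\sum\sqrt{\omega(x_i,y_j)}\ge g$.*

*Proof.* Put $u=b^{2/5}$, $s=\lfloor(\log b)/20\rfloor$ and $\delta=s^{-1/3}$. For $t=0,\dots,4s$, give each pair in $[b]^2$ a *$t$-mark* with probability $2^t/u^2$, all independently. A $t$-mark has *value* $v=u2^{-t/2}$, and it adds $v^2/(10sb^2)\ge b^{-3}$ to the weight of its pair. The expected total weight is at most $1/2$. So the total is at most $1$ with probability at least $1/2$.

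Fix the two sequences, and give the integer point $(i,j)$ the marks of $(x_i,y_j)$. Cut $(0,b/4]^2$ into $m^2$ squares of side $u$, where $m=b/(4u)$. In each square we perform $s$ rounds, starting with the square as the only rectangle.

In a round, each rectangle is treated as follows. Let $a$ be its area, and let its *type* $t$ be defined by $1/2<a2^t/u^2\le1$. In coordinates $(\xi,\zeta)\in[0,1]^2$ relative to the rectangle, consider the zone
$$0.4\le\xi\le0.6,\qquad|\xi-\zeta|\le\delta .$$
If the zone contains a $t$-mark, *select* one and split the rectangle at that point. Otherwise, split it at its centre. Keep the lower left and the upper right rectangle.

Each side is multiplied by a factor in $[0.3,0.7]$. Hence all sides remain at least $u4^{-s}\ge b^{0.3}$, and all types are at most $4s$. Areas more than halve, so types strictly increase from a rectangle to its parts, and no mark is examined twice. The zone contains $(0.4+o(1))\delta a$ integer points. Thus, given the past, a mark is selected with probability between $\delta/10$ and $\delta/2$. Its value lies between $\sqrt a$ and $\sqrt{2a}$.

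Let $S$ be the sum of the square roots of the current areas. Initially $S=u$. Splitting at the centre does not change the contribution of a rectangle. Splitting in the zone multiplies it by
$$\sqrt{\xi\zeta}+\sqrt{(1-\xi)(1-\zeta)}\in[1-\delta^2,\,1].$$
In every round we therefore have $S\le u$ and $\mathbb E S\ge(1-\delta^3/2)^su\ge u/2$. So the total value selected in a square is at most $2su$, and its expectation is at least $s\delta u/20=s^{2/3}u/20$.

The squares are independent. By Hoeffding's inequality, their average value is at least $s^{2/3}u/40$, except with probability $\exp(-b^{1.2-o(1)})$. There are at most $b^{b/2}$ pairs of sequences. Hence some outcome has total weight at most $1$ and achieves this average for all of them.

For this outcome and any two sequences, one diagonal of squares has value at least $bs^{2/3}/320$. Its selected points increase by at least $b^{0.3}$ in both coordinates at each step. They satisfy
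$$\sum\sqrt\omega\ \ge\ \frac{s^{2/3}}{320\sqrt{10s}}\ \ge\ g.\qquad∎$$

### 4.2 The graph

A *block* of height $0$ is a set of $rb$ vertices. A block $X$ of height $\ell\ge1$ is the disjoint union of $b$ blocks $X_1,\dots,X_b$ of height $\ell-1$, its *children*. We take one block of height $h$, the *root*. By (1), it has at most $K^{0.6}$ vertices.

For every non-root block $X$, we add

* a clique on $r$ new vertices, the *hub* of $X$;
* a connector with budget $K$ between the hub and $X$;
* a connector with budget $K$ from $X$ to itself.

For distinct blocks $X,Y$ of equal height, define an edge set $T(X,Y,\beta)$ recursively. At height $0$, it is a connector with budget $\beta$. Otherwise, it is the union of the sets $T(X_i,Y_j,\beta\omega(i,j))$ over all pairs with $\omega(i,j)>0$.

For the root $X$, we add the *test edges* $T(X_i,X_j,K\omega(i,j))$, over all $i\ne j$ with $\omega(i,j)>0$. By (1), all budgets that occur are at least $K^{0.9}$. There are at most $2K$ test edges. Call the resulting graph $G$.

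**Lemma 8.** *$G$ is outer $KL$-planar.*

*Proof.* Order the vertices so that each block, together with its hub and the hubs of its descendants, forms an interval. Each non-root block contributes at most $5K$ edges, all inside its interval. Hence at most $(5h+2)K$ edges pass over any gap between consecutive vertices.

Place the vertices on a circle in this order. An edge crossing $uv$, where $u<v$, passes over the gap just after $u$ or the gap just before $v$. So $uv$ is crossed at most $(10h+4)K\le KL$ times. ∎

From now on, suppose for a contradiction that $G$ has a book embedding with at most $\lambda r$ pages.

### 4.3 Coping with interleaved cliques

We first record a simple way to classify triples of intervals.

**Lemma 9.** *For any $m$ consecutive intervals, there are at most $2m$ triples $R_1<R_2<R_3$ of unions of these intervals with the following property. Any three of the intervals $W_1<W_2<W_3$ satisfy $W_i\subseteq R_i$, $i=1,2,3$, for one of the triples.*

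*Proof.* Take an ordered binary tree whose leaves are the intervals. Consider the deeper of the lowest common ancestors of $W_1,W_2$ and of $W_2,W_3$. Its two children contain two of the three intervals. The third lies to the left or to the right of this node. So two triples for each inner node suffice. ∎

**Lemma 10.** *Among any $t$ hubs, at least $t/(2D^8)$ have subsets of at least $r/D^3$ vertices such that these subsets are separated.*

*Proof.* Restrict the spine to the $N=tr$ vertices of these hubs. Choose $n$ with $r/D^2<D^n\le r/D$, and put $\Gamma=\lambda L^5$. By (1), $\Gamma^n\le D$ and $56n<D$.

For each $i$, cut the spine into consecutive *$i$-windows* of $D^i$ vertices, the last possibly shorter. Call the $(n+6)$-windows *big*. A hub is *spread* if every big window contains fewer than $r/D^3$ of its vertices.

A big window has at most $D^5r$ vertices, so it contains $r/D^3$ or more vertices of at most $D^8$ hubs. If at most half of the hubs are spread, we pick hubs from distinct big windows and are done. Suppose that more than half are spread. Then there are several big windows, and their number $m$ is at most $2t/D^4$.

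*Step 1: choosing a scale.* An *$i$-cell* is a nonempty intersection of a hub with an $i$-window. It is *dense* if it has at least $(D/\Gamma)^i$ vertices. All $0$-cells are dense. No $n$-cell of a spread hub is dense, since $r/D^3<D^{n-1}\le(D/\Gamma)^n$.

Hence, for some $i<n$, at least $N/(2n)$ vertices of spread hubs lie in a dense $i$-cell whose $(i+1)$-cell is not dense. Call these $i$-cells *candidates*. At least $t/(4n)$ hubs have at least $r/(4n)$ vertices in candidates. We keep only these hubs.

*Step 2: selecting cells.* Give each candidate $C$ the value $|C|/D^i$. The candidates are grouped by two laminar families. One consists of the $i$-windows. The other consists of the hubs, their intersections with big windows, and the $(i+1)$-cells. The incidence matrix of two laminar families is totally unimodular [14]. So we can round all values to $0$ or $1$ in such a way that the sum over each group is rounded up or down.

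Put
$$q=\Big\lfloor\frac r{4nD^i}\Big\rfloor\ge\frac r{8nD^i}\ge\frac{D^2}{8n},\qquad a=\Big\lceil\frac D{\Gamma^{i+1}}\Big\rceil\le\frac{2D}{\Gamma^{i+1}}.$$
After discarding surplus cells, we have selected exactly $q$ candidates from each kept hub, such that

* each $i$-window contains at most one selected cell;
* each $(i+1)$-window contains at most $a$ selected cells of any one hub;
* each big window contains at most $\lceil r/D^{i+3}\rceil\le q/100$ selected cells of any one hub.

Let $H$ be the graph on the selected cells, in spine order, in which cells of the same hub are adjacent. A twist of size $\tau$ in $H$ yields a twist of size at least $\tau(D/\Gamma)^i$ in $G$. Hence $\tau\le\lambda r(\Gamma/D)^i\le8n\lambda\Gamma^iq$. By Lemma 1, this order of $H$ has a book embedding with $p$ pages, where
$$p\le224\,nL\lambda\Gamma^iq\le\frac{\Gamma^{i+1}q}{4000n^2}.$$

*Step 3: removing large stars.* Fix a page of $H$ and an $(i+1)$-window $W$. At most one vertex to the left of $W$ has, on this page, both a neighbour in $W$ and a neighbour to the right of $W$. Indeed, two such vertices would give crossing edges. Delete the at most $a$ edges of this page from that vertex to $W$. Do the same with left and right exchanged, and do both for all pages and windows.

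There are at most $2N/D^{i+1}\le16nqt/D$ windows. So the number of deleted edges is at most
$$p\cdot\frac{16nqt}{D}\cdot2a\le\frac{tq^2}{56n}.$$
Afterwards, on each page, a vertex has at most $a$ neighbours to the right of its own $(i+1)$-window, since they all lie in one window. The same holds on the left.

*Step 4: counting triangles.* A triangle of $H$ is *wide* if its vertices lie in three different big windows. Each kept hub has at least $q^3/7$ wide triangles, and each edge lies in at most $q$ triangles. So at least $tq^3/(28n)-tq^3/(56n)=tq^3/(56n)$ wide triangles survive Step 3.

Classify the surviving wide triangles $x<y<z$ by a triple from Lemma 9, applied to the big windows, and by the pages of $xy$, $yz$ and $xz$. There are at most $2mp^3$ classes.

Two triangles of one class must share a vertex. Otherwise their corresponding edges would be nested, so their relative orders in $R_1,R_2,R_3$ would be pairwise opposite, which is impossible. By Step 3, each vertex is in at most $a^2$ triangles of a class. So a class has at most $3a^2$ members. The number of surviving wide triangles is therefore at most
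$$6mp^3a^2\le\frac{12t}{D^4}\cdot\frac{4D^2\,\Gamma^{i+1}q^3}{4000^3}\le\frac{tq^3}{D}<\frac{tq^3}{56n},$$
a contradiction. ∎

### 4.4 Coping with interleaved blocks

Put $\varepsilon=4^{-h}/10\ge1/D$, $\eta=D^{-28}$ and $w=b^{1/10}=D^{160}$. Let $X$ be a block of positive height. Cut $X$, in spine order, into $b$ *slots*, each of the size of a child. Group consecutive slots into $b/w$ *segments* of $w$ slots each.

**Lemma 11.** *For all but at most $\varepsilon b$ children of $X$, there are two segments that contain all but an $\varepsilon$-fraction of the child's vertices.*

*Proof.* A *piece* is the intersection of a child with a slot. It is *light* if its density in the child is less than $\eta$, and *heavy* otherwise. The lemma follows from two claims.

*Claim 1. Fewer than $\varepsilon b/2$ children have more than an $\varepsilon$-fraction of their vertices in light pieces.*

Suppose otherwise. By Lemma 10, at least $\varepsilon b/(4D^8)$ of these children have separated hub subsets of density at least $D^{-3}$. In each such child, the pieces of density less than $K^{-1/20}$ have total density at most $bK^{-1/20}\le\varepsilon/2$.

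Consider any other light piece of the child, of density $\alpha<D^{-28}$. By Lemma 6, the edges between this piece and the hub subset occupy at least
$$\tfrac1{20}\min\{r/D^3,\ \alpha rb,\ r\sqrt{\alpha/D^3}\}\ge\alpha rD^{12}/20$$
pages. Count the triples consisting of a page, a hub subset and a slot, such that the page has an edge between the subset and the slot. Their number is at least
$$\frac{\varepsilon b}{4D^8}\cdot\frac\varepsilon2\cdot\frac{rD^{12}}{20}\ge\frac{brD^2}{160}.$$

On the other hand, cut the spine into at most $2b$ intervals, each meeting at most one hub subset and at most one slot. A page joins at most $10b$ ordered pairs of these intervals, including pairs of equal intervals. So there are at most $10b\lambda r\le10brD$ triples, a contradiction.

*Claim 2. Fewer than $\varepsilon b/2$ children have heavy pieces in three different segments.*

Suppose otherwise, and choose three such pieces for each of these children. By Lemma 9, at least $\varepsilon w/4$ children have their three pieces in the same triple $R_1<R_2<R_3$. A slot contains at most $1/\eta$ heavy pieces. So we can greedily choose $\varepsilon\eta w/12\ge D^{130}$ of these children whose chosen pieces all lie in distinct slots.

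The three sets $R_i$ give three linear orders on these children. Apply the Erdős–Szekeres theorem twice. We obtain $D^{32}$ children on which any two of the orders are equal or opposite, and hence two of the orders are equal.

By Lemma 6, each of these children has a twist of size at least $\eta r/20$ between its two corresponding pieces. Together they form a twist of size at least $D^4r/20>\lambda r$, a contradiction. ∎

### 4.5 The multi-level case

We define *cores* recursively. A core of a block of height $0$ is any subset of density at least $1/4$. A core of a higher block $X$ is the union of cores of $b/4$ distinct children, each of which lies within a single segment of $X$.

A core of a non-root block has density at least $4^{-h}=10\varepsilon$. Hence a segment contains cores of at most $4^hw<w^2=b^{1/5}$ children.

**Lemma 12.** *If two intervals of the spine together contain all but an $\varepsilon$-fraction of a block $X$, then one of them contains a core of $X$.*

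*Proof.* This is clear at height $0$. At positive height, Lemma 11 and induction give at least $(1-\varepsilon)b$ children with a core inside a single segment. Fix one such core for each of them.

At most four segments are split by the ends of the two intervals. They contain at most $4w^2\le b/10$ of these cores. Every other core lies inside one of the intervals or is disjoint from both. At most $b/10$ cores are disjoint from both, since each has at least $10\varepsilon|X|/b$ vertices. So one of the intervals contains at least $b/4$ of the cores. ∎

**Lemma 13.** *Let $X,Y$ be distinct blocks of height $\ell$ with cores $A<A'$. If the edge set $T(X,Y,\beta)$ occurs in the construction of $G$, then it contains a twist between $A$ and $A'$ of size at least $g^\ell\sqrt\beta/80$.*

*Proof.* For $\ell=0$, this follows from Lemma 6. For $\ell\ge1$, list the $b/4$ child cores that form $A$ in the order of their segments, and do the same for $A'$. Two cores at distance at least $b^{1/5}$ in a list lie in different segments, so they are separated.

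Apply Lemma 7 to the two lists of child indices, and omit any pairs of weight zero. We obtain pairs of child cores
$$A_1<\dots<A_m<A'_1<\dots<A'_m$$
whose weights $\omega_1,\dots,\omega_m$ satisfy $\sum_i\sqrt{\omega_i}\ge g$. By induction, there is a twist of size at least $g^{\ell-1}\sqrt{\beta\omega_i}/80$ between $A_i$ and $A_i'$. The union of these twists is the required twist. ∎

**Theorem 2.** *For every sufficiently large $k$, there is an outer $k$-planar graph, and hence a $k$-planar graph, with book thickness at least $\sqrt k\cdot2^{\Omega((\log k)^{1/3}(\log\log k)^{2/3})}$.*

*Proof.* By Lemmas 11 and 12, at least $(1-\varepsilon)b$ children of the root have a core inside a single segment. List these cores in the order of their segments. The first $b/4$ and the last $b/4$ of them form two cores $A<A'$ of the root, which use disjoint sets of children.

The inductive step of Lemma 13 now applies to the test edges. It gives a twist of size at least $g^hr/80>\lambda r$. This contradicts the assumed embedding, so $G$ has book thickness greater than $\lambda r$.

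Given $k$, take $r=\lfloor\sqrt{k/\log k}\rfloor$. Then $G$ is outer $k$-planar by Lemma 8, and $\lambda r$ is as large as claimed. ∎

## 5 Conclusions and Open Problems

We determined the largest book thickness of outer $k$-planar graphs up to a factor $k^{o(1)}$, and showed that no bound of the form $\sqrt k\,(\log k)^{O(1)}$ holds for them or for $k$-planar graphs. Both theorems also hold for graphs of cutwidth at most $k$. Indeed, the proof of Lemma 8 shows that such graphs are outer $2k$-planar, and that our graph has cutwidth at most $k$.

Two questions remain. First, the excess over $\sqrt k$ lies between $2^{(\log k)^{1/3+o(1)}}$ and $2^{(\log k)^{1/2+o(1)}}$, and we do not know the correct exponent. In our lower bound, it is limited by the loss in Lemma 10. Second, we ask whether $k^{1/2+o(1)}$ pages suffice for all $k$-planar graphs. Our proof of Theorem 1 relies on separators crossed by $O(k)$ edges, which these graphs need not have.

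## References

1. P. Beame and D.-T. Huynh-Ngoc. On the value of multiple read/write streams for approximating frequency moments. *FOCS*, 2008.
2. M. A. Bekos, G. Da Lozzo, S. Griesbach, M. Gronemann, F. Montecchiani and C. Raftopoulou. Book embeddings of nonplanar graphs with small faces in few pages. arXiv:2003.07655.
3. F. Bernhart and P. C. Kainen. The book thickness of a graph. *J. Combin. Theory Ser. B* 27, 1979.
4. F. J. Brandenburg. Book embeddings of $k$-map graphs. arXiv:2012.06874.
5. B. Bukh and J. Ma. Longest common subsequences in sets of words. *SIAM J. Discrete Math.* 28, 2014.
6. J. Davies. Improved bounds for colouring circle graphs. *Proc. Amer. Math. Soc.* 150, 2022.
7. V. Dujmović and F. Frati. Stack and queue layouts via layered separators. *J. Graph Algorithms Appl.* 22, 2018.
8. D. Eppstein, R. Hickingbotham, L. Merker, S. Norin, M. T. Seweryn and D. R. Wood. Three-dimensional graph products with unbounded stack-number. *Discrete Comput. Geom.* 71, 2024.
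9. O. Firman, G. Gutowski, M. Kryven, Y. Okada and A. Wolff. Bounding the treewidth of outer $k$-planar graphs via triangulations. *Graph Drawing*, 2024.
10. S. Ganguly, V. Ginsburg and K. Nam. Last passage percolation in hierarchical environments. Preprint, 2024.
11. S. M. Malitz. Graphs with $E$ edges have pagenumber $O(\sqrt E)$. *J. Algorithms* 17, 1994.
12. S. M. Malitz. Genus $g$ graphs have pagenumber $O(\sqrt g)$. *J. Algorithms* 17, 1994.
13. J. Pach and G. Tóth. Graphs drawn with few crossings per edge. *Combinatorica* 17, 1997.
14. A. Schrijver. *Combinatorial Optimization: Polyhedra and Efficiency*, Chapter 41. Springer, 2003.
15. M. Yannakakis. Embedding planar graphs in four pages. *J. Comput. System Sci.* 38, 1989.
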